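\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}^1}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cD}{{\mathcal D}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}

\begin{document}

\title[Permutation binomials and elliptic curves]{Permutation binomials from
rational functions and elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that permutation binomials of index $Q+1$ over $\F_{Q^{2n}}$ encode
permutation rational functions of degree $n$ over $\F_Q$. Applied to isogenies
of elliptic curves, this gives new families of permutation binomials in every
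characteristic. We also prove a converse. When the exponents are small compared
to $\sqrt Q$ and to the characteristic, every permutation binomial of this index
either has a known elementary form or is built from power maps, Dickson
polynomials and isogenies. In some cases almost all of them come from elliptic
curves, for instance for $x^5(x^{(Q^{10}-1)/(Q+1)}+a)$ over $\F_{Q^{10}}$ with
$Q\equiv\pm2\pmod 5$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{permutation polynomial} over $\F_q$ is a polynomial which induces a
bijection of $\F_q$. Two classes of such polynomials have been studied since the
nineteenth century: those of small degree, and those with few terms.

The first class is understood through geometry, and its theory extends to
rational functions. A separable $\varphi\in\F_Q(x)$ is \emph{exceptional} if the
diagonal is the only geometrically irreducible component of
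$\varphi(x)=\varphi(y)$ defined over $\F_Q$. Exceptional functions permute
$\PP(\F_Q)$, and the converse holds when the degree is small \cite{GTZ}. The
main examples are power maps, Dickson polynomials and their twists, together with
the maps induced by isogenies of elliptic curves \cite{Fr,GMS,BT}.

For the second class, even the case of binomials is open. The \emph{index} of
$x^u+ax^r$ over $\F_q$ is $(q-1)/\gcd(u-r,q-1)$. Permutation binomials of very
small index are plentiful, while over prime fields none are expected once the
index exceeds $2\log q$ \cite{MZ}. Over extension fields there are families of
large index, and one would like to know where they all come from. Over $\F_{Q^e}$,
every permutation binomial $x^r(x^{Q-1}+a)$ comes from a linearized binomial
\cite{Fan,NPYY}; see \cite{HPL,TF} for related results. Permutation binomials of
index $Q-1$ arise from exceptional polynomials over $\F_Q$
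\cite{Z3,WLHZ,BGQZ}. Zieve \cite{Z1,Z2} constructed families whose index divides
$Q+1$, in which the permutation property is decided by greatest common divisors.

In this paper we show that for index $Q+1$ there is much more: the theory of
permutation rational functions, elliptic curves included, reappears among the
binomials. Put
\[
q:=Q^{2n},\qquad s:=\frac{q-1}{Q+1},\qquad M(x):=\frac{x-\omega}{x-\omega^Q},
\]
where $\omega\in\F_{Q^2}\setminus\F_Q$. Then $M$ maps $\PP(\F_Q)$ bijectively
onto the group $\mu_{Q+1}$ of $(Q+1)$-th roots of unity. The monic binomials of
index $Q+1$ are the $x^r(x^{js}+a)$ with $a\ne0$ and $\gcd(j,Q+1)=1$. These have a
nonzero root when $-a\in\mu_{Q+1}$, so we need only consider
\emph{admissible} $a$, meaning that $a\in\F_q^*$ and $-a\notin\mu_{Q+1}$.

For admissible $a$, put $\theta:=M^{-1}(-a)\in\F_q\setminus\F_Q$. Write the
minimal polynomial of $\theta$ over $\F_{Q^2}$ as $A-\omega B$ with
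$A,B\in\F_Q[x]$, and let $m$ be its degree, so that $m\mid n$. Define
\[
\varphi_a:=A/B\qquad\text{and}\qquad R_a:=1/(M\circ\varphi_a\circ M^{-1}).
\]
If $\theta$ has odd degree over $\F_Q$ then $B=0$; in this case $\varphi_a$ is
the constant $\infty$, and $R_a=1$. Otherwise $\varphi_a\in\F_Q(x)$ has degree
$m$.

\begin{thm}\label{dict}
Pick $r>0$ with $\gcd(r,s)=1$ and $r\equiv n\pmod{Q+1}$, and let $a$ be
admissible. Then $x^r(x^s+a)$ permutes\/ $\F_q$ if and only if $\varphi_a$
permutes $\PP(\F_Q)$.
\end{thm}

Since $s\equiv-2n\pmod{Q+1}$, such an $r$ exists precisely when
$\gcd(n,Q+1)=1$. For $n>1$, at least a proportion $1/(2n)$ of all rational
functions of degree $n$ over $\F_Q$ have the form $\gamma\circ\varphi_a$ with
$\deg\gamma=1$. Thus having only two terms does little to constrain the
underlying geometry. In particular, we obtain permutation binomials from elliptic
curves.

\begin{thm}\label{ell}
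Let $E$ be an elliptic curve over\/ $\F_Q$ with Frobenius endomorphism $\pi$,
and let $X\colon E\to\PP$ be a degree-two map over\/ $\F_Q$ with $X(-P)=X(P)$.
Let $T\in E(\overline{\F}_Q)$ have odd order $N>1$ and satisfy $\pi T=\lambda T$
for an integer $\lambda$. In each of the following cases, $x^r(x^s+a)$ permutes\/
$\F_q$ provided that $\gcd(r,s)=1$.
\begin{enumerate}
\item $\lambda^2\equiv-1\pmod N$, $n=N$, $r\equiv n\pmod{Q+1}$, and
$a=-M(X(P))$, where $P$ is any point with $\pi^2P+P=T$.
\item $N>3$ is prime, $-\lambda^2$ is a primitive root modulo $N$, $n=N-1$,
$r\equiv n-1\pmod{Q+1}$, $\omega=X(S)$, and $a=-M(X(S+T))$, where $S$ is any
point with $\pi^2S=-S\ne S$.
\end{enumerate}
\end{thm}

As far as we know, these are the first permutation binomials constructed from
isogenies. Our main result says that, for exponents which are not too large,
constructions of this kind are the only ones. Call a separable rational function
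\emph{classical} if its Galois closure has genus at most one. Up to degree-one
maps over $\overline{\F}_Q$, the classical functions occurring below are power
maps, Dickson polynomials, the polynomials $x(x^k-1)^{(p-1)/k}$ in characteristic
$p$, and the maps $E/H\to E'/H$ induced by an isogeny, where $H$ is a group of
automorphisms (cf.\ \cite{Fr,GMS,Fan1}).

\begin{thm}\label{main}
Pick $r,j>0$ with $\gcd(r,s)=\gcd(j,Q+1)=1$. Let $\rho$ be an integer congruent
to $r-jn$ modulo $Q+1$, and put $D:=|\rho|+jn$. Suppose that $Q\ge16n^2D^2$. If
$\rho\ne0$, suppose also that the characteristic exceeds $D$. For admissible $a$,
the binomial $x^r(x^{js}+a)$ permutes\/ $\F_q$ if and only if one of the
following holds.
\begin{enumerate}
\item $\varphi_a$ is constant and $\gcd(\rho,Q+1)=1$.
\item $\rho=0$, and $\varphi_a$ either has degree one or is a composition over\/
$\F_Q$ of classical exceptional functions of odd prime degrees.
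\item $\gcd(\rho,Q+1)=1$, and there are $k,w>0$ with $kw=|\rho|$ such that
\[
x^\rho R_a(x)^{jn/m}=x^k\circ M\circ\psi\circ M^{-1}\circ x^w,
\]
where $\psi\in\F_Q(x)$ is an indecomposable classical exceptional function whose
degree $1+jn/|\rho|$ is an odd prime or the square of an odd prime.
\end{enumerate}
\end{thm}

Case (1) is the phenomenon found in \cite{Z1,Z2}. We stress that
Theorem~\ref{main} is not a classification of all permutation binomials. It says
nothing about other indices, nor about exponents or characteristics outside the
stated range.

Finally, the elliptic examples can outnumber all others with the same exponents.

\begin{cor}\label{count}
Fix a prime $n\equiv1\pmod4$. Let $Q$ be sufficiently large, with
$n\nmid Q(Q+1)$, and let $r$ be as in Theorem~\ref{dict}. Then $x^r(x^s+a)$
permutes\/ $\F_q$ for at least $c_nQ^6$ values $a\in\F_q^*$, where $c_n>0$. Among
all $a\in\F_q^*$ for which it permutes\/ $\F_q$, only $O_n(Q^5)$ fail to have
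$\varphi_a$ with Galois closure of genus one.
\end{cor}

{\bf Notation:} Throughout, $Q$ is a power of the prime $p$, and
$q,s,\omega,M$ are as above. We write $\mu:=\mu_{Q+1}$. We call a rational
function \emph{unitary} if it equals $M\circ\varphi\circ M^{-1}$ for some
$\varphi\in\F_Q(x)$, and we then call it exceptional if $\varphi$ is. Unitary
functions lie in $\F_{Q^2}(x)$ and are characterized by commuting with
$x\mapsto x^{-Q}$. Hence they map $\mu$ into $\mu$, and they form a group under
multiplication.

\section{Proofs}

We start by transferring the problem to $\mu$.

\begin{lemma}\label{red}
Suppose that $\gcd(r,s)=\gcd(j,Q+1)=1$ and that $a$ is admissible, and let
$\rho\equiv r-jn\pmod{Q+1}$. Then $x^r(x^{js}+a)$ permutes\/ $\F_q$ if and only
if $x^\rho R_a(x)^{jn/m}$ permutes $\mu$.

If $\varphi_a$ is nonconstant then $R_a$ is unitary of degree $m$. Its poles are
the $m$ conjugates of $-a$ over\/ $\F_{Q^2}$, and its zeros are the $m$
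conjugates of $(-a)^{-Q}$.
\end{lemma}

\begin{proof}
By \cite[Lemma~2.1]{Z1}, if $\gcd(r,s)=1$ and $h\in\F_q[x]$ then $x^rh(x^s)$
permutes $\F_q$ exactly when $x^rh(x)^s$ permutes $\mu$. The $j$-th power of
$x^r(x^j+a)^s$ is $g(x^j)$, where $g(x):=x^r(x+a)^{js}$. As $x^j$ permutes $\mu$,
our binomial permutes $\F_q$ exactly when $g$ permutes $\mu$.

Put $\beta:=(\omega-\omega^Q)/(\theta-\omega^Q)=1+a$. For $z\in\F_Q$ we have
\[
M(z)+a=M(z)-M(\theta)=\beta\,\frac{z-\theta}{z-\omega^Q}.
\]
The $s$-th power of an element of $\F_q$ is the $(Q-1)$-th power of its norm to
$\F_{Q^2}$. The norms of $z-\theta$ and $z-\omega^Q$ are
$(A(z)-\omega B(z))^{n/m}$ and $(z-\omega^Q)^n$, and
\[
\bigl(A(z)-\omega B(z)\bigr)^{Q-1}=\frac1{M(\varphi_a(z))},\qquad
(z-\omega^Q)^{Q-1}=M(z).
\]
Therefore
\[
(\zeta+a)^s=\beta^s\,\zeta^{-n}R_a(\zeta)^{n/m}
\]
for $\zeta=M(z)$. Since $A$ is monic of degree $m>\deg B$, we have $R_a(1)=1$, so
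the identity also holds for $\zeta=M(\infty)=1$. Thus $g$ agrees on $\mu$ with
$\beta^{js}x^\rho R_a^{jn/m}$, and $\beta^{js}\in\mu$.

If $B\ne0$ then $A$ and $B$ are coprime, since $A-\omega B$ is irreducible and
has larger degree than $B$. Thus $\deg\varphi_a=m$. The fibres of $\varphi_a$
over $\omega$ and $\omega^Q$ consist of the conjugates over $\F_{Q^2}$ of
$\theta$ and of $\theta^Q$ respectively. Finally, $M(\theta^Q)=(-a)^{-Q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dict}]
A prime dividing both $n$ and $Q+1$ would divide both $r$ and $s$. Hence
$x^{n/m}$ permutes $\mu$, and the result is Lemma~\ref{red} with $j=1$ and
$\rho=0$.
\end{proof}

\begin{remark}
Two earlier ideas are combined here. Norms were used to pass from binomials of
index $Q-1$ to polynomials over $\F_Q$ in \cite{Z3,WLHZ}. Conjugation by $M$ was
used in \cite{Z2} to turn rational functions over $\F_Q$ into permutation
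polynomials over $\F_{Q^2}$, whose number of terms generally grows with the
degree of the rational function.
\end{remark}

\begin{remark}
Up to left composition with degree-one functions, there are $Q^{2n-2}$ rational
functions of degree $n$ over $\F_Q$. At least $q/2$ elements $\theta$ have degree
$2n$ over $\F_Q$. Each class of functions comes from at most $nQ^2$ of them, since
$\varphi_a(\theta)\in\F_{Q^2}\setminus\F_Q$. This gives the proportion $1/(2n)$
stated in the introduction.
\end{remark}

We turn to Theorem~\ref{main}. A separable $\psi\in\F_Q(x)$ of degree $N$ has an
arithmetic monodromy group $\cA\le S_N$ and a geometric monodromy group $\cG$.
The group $\cG$ is transitive and normal in $\cA$, and $\cA/\cG$ is generated by
Frobenius. If $\psi$ is indecomposable over $\F_Q$ then $\cA$ is primitive. We
use the following standard facts (see \cite{GTZ}).
\begin{itemize}
\item An exceptional function permutes $\PP(\F_Q)$, and its composition factors
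over $\F_Q$ are exceptional.
\item $\psi$ is exceptional if and only if no orbit of $\cA$ on ordered pairs of
distinct points is an orbit of $\cG$. In particular, if $\psi$ is exceptional and
$N>1$ then $\cG$ is not doubly transitive.
\end{itemize}

\begin{lemma}\label{weil}
Suppose that $R:=R_a$ is nonconstant. Let $u,v$ be coprime integers with $v>0$
and $|u|+mv\le D$. If $Q\ge16m^2D^2$ and $g:=x^uR(x)^v$ permutes $\mu$, then $g$
is exceptional.
\end{lemma}

\begin{proof}
The function $g$ is separable, because its orders at $0$ and $-a$ are the coprime
integers $u$ and $-v$. Use $M$ to give $\PP$ the $\F_Q$-structure whose rational
points are $\mu$. Suppose that $g(x)=g(x')$ has a nondiagonal geometrically
irreducible component $C$ defined over $\F_Q$. Choose integers $b,b'$ with
$bv+b'u=1$, and on $C$ put
\[
y:=(x'/x)^b\,\bigl(R(x)/R(x')\bigr)^{b'}.
\]
Then $y$ is defined over $\F_Q$, and $y^v=x'/x$ and $y^u=R(x)/R(x')$. So $(x,y)$
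maps $C$ to a geometrically irreducible $\F_Q$-curve $C'\subset\PP\times\PP$,
other than $y=1$, on which
\[
y^uR(y^vx)=R(x).
\]
This equation is not an identity, since $R$ is not a monomial. After clearing
denominators it has degree at most $2m$ in $x$ and at most $D$ in $y$. Hence $C'$
has arithmetic genus at most $(2m-1)(D-1)$. By Weil's bound for possibly singular
curves \cite[\S2]{GTZ}, the number of points of $C'$ in $\mu\times\mu$ is at least
\[
Q+1-2(2m-1)(D-1)\sqrt Q>(4m+2D-2)\sqrt Q>2m.
\]
Each such point satisfies $g(y^vx)=g(x)$. Thus $y^v=1$, so $y^u=1$, and so $y=1$.
But $C'$ has at most $2m$ points with $y=1$.
\end{proof}

The next two lemmas treat the cases $u=0$ and $u\ne0$.

\begin{lemma}\label{cycle}
If $\varphi_a$ is exceptional of degree $m>1$, then each of its indecomposable
factors over\/ $\F_Q$ is classical of odd prime degree.
\end{lemma}

\begin{proof}
Write $\varphi_a=\psi_1\circ\dots\circ\psi_t$ with each $\psi_i$ indecomposable.
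Put $\theta_t:=\theta$ and $\theta_{i-1}:=\psi_i(\theta_i)$, so that
$\theta_0=\omega$. We have
\[
[\F_{Q^2}(\theta_i):\F_{Q^2}(\theta_{i-1})]\le\deg\psi_i.
\]
The product over $i$ of either side is $m$, so equality holds for every $i$. Thus
the fibre of $\psi_i$ over $\theta_{i-1}$ is unramified and is a single Frobenius
orbit. Hence the primitive group $\cA$ attached to $\psi_i$ contains an
$N$-cycle, where $N:=\deg\psi_i$.

By \cite{Jo}, a primitive group of degree $N$ containing an $N$-cycle either lies
in $\AGL_1(N)$ with $N$ prime, or has $N\ge4$ and is one of the following: $S_N$;
$A_N$ with $N$ odd; a group between $\PGL_d$ and $\mathrm{P\Gamma L}_d$ acting on
a projective space; $\PSL_2(11)$; $M_{11}$; $M_{23}$. In all the latter cases the
commutator subgroup is doubly transitive. This subgroup lies in $\cG$,
contradicting exceptionality. So $N$ is prime and $\cG=C_N\rtimes C_k$ with
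$k\mid N-1$. Also $N\ne2$, since $S_2$ is doubly transitive.

Let $Y$ be the Galois closure of $\psi_i$ over $\overline{\F}_Q$. The permutation
characters of $\cG$ satisfy
\[
1_{\{1\}}^{\cG}+k\cdot1_{\cG}^{\cG}=1_{C_N}^{\cG}+k\cdot1_{C_k}^{\cG},
\]
and the genera of the corresponding quotients of $Y$ satisfy the same linear
relation \cite{KR}. Both $Y/\cG$ and $Y/C_k$ have genus zero, so $Y$ and $Y/C_N$
have the same genus. By Riemann--Hurwitz, this genus is at most one.
\end{proof}

\begin{lemma}\label{two}
Let $\psi\in\F_Q(x)$ be indecomposable and exceptional, of degree $N<p$. Suppose
that the fibre of $\psi$ over some $\tau\in\F_{Q^2}\setminus\F_Q$ consists of an
$\F_{Q^2}$-rational point of multiplicity $u_0$ and exactly one other Galois orbit
over\/ $\F_{Q^2}$, whose points have multiplicity $v$ coprime to $u_0$. Then
$u_0=1$. If moreover $N$ is odd, then $\psi$ is classical and $N$ is a prime or
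the square of a prime.
\end{lemma}

\begin{proof}
An inertia group over $\tau$ is generated by an element $\sigma\in\cG$ of cycle
type $(u_0,v,\dots,v)$. Suppose that $u_0>1$, so that $\sigma^v$ is a nontrivial
cycle with a fixed point. A primitive group containing such a cycle is doubly
transitive, by Jordan's theorem \cite[Thm.~13.1]{Wi}. This applies to $\cA$, so
its normal subgroup $\cG$ is $3/2$-transitive. Hence $\cG$ is primitive or a
Frobenius group \cite[Thm.~10.4]{Wi}. In the first case Jordan's theorem applies
to $\cG$, and in the second case $\sigma^v$ is an $(N-1)$-cycle. Either way $\cG$
is doubly transitive, a contradiction. Thus $u_0=1$.

The decomposition group $\cD$ over $\tau$ now fixes one point and is transitive
on the others, so $\cA$ is doubly transitive. Let $\cG_1$ be the stabilizer in
$\cG$ of the fixed point, and let $h$ be the number of its orbits on the remaining
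points. These orbits correspond to the orbits of $\cG$ on ordered pairs of
distinct points, and $\cD$ permutes them transitively. So they all have length
$(N-1)/h$. The image of $\cD$ in $\cA/\cG$ is generated by the square of
Frobenius, so an $h$-cycle is a square in $S_h$. Together with exceptionality,
this shows that
\begin{equation}\label{odd}
h\text{ is odd},\qquad h>1,\qquad h\mid N-1.
\end{equation}

Now let $N$ be odd. We lift $\psi$ to characteristic zero. Let $W$ be the ring of
Witt vectors over $\F_Q$, and lift the branch locus of $\psi$ to a divisor which
is \'etale over $W$ and whose points are algebraic numbers. Since $p>N$, the
order of $\cA$ is prime to $p$. So $\psi$ lifts to a cover branched along this
divisor, with the same ramification and the same monodromy groups
\cite[Exp.~XIII]{SGA}. The source has genus zero and a rational point. As the
branch points are algebraic, the lift is given by a rational function over a
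number field $K\subset W[1/p]$. Its geometric monodromy group is $\cG$, and its
arithmetic monodromy group over $K$ contains $\cA$. It is therefore
indecomposable over $K$, and arithmetically exceptional by \cite[\S2]{GMS}.

For such functions of odd degree, \cite[Thm.~1.4]{GMS} says that either the
conclusion of the lemma holds, or $N=9$, or $N=45$ and $\cG=\PSL_2(9)$, or
$N=\ell^2$ and $\cG=\F_\ell^2\rtimes\cG_1$ is as in the following table. Here $H$
is a Sylow $2$-subgroup of the index-two subgroup of $\GL_2(5)$.
\[
\begin{array}{c|c|c}
\ell&\cG_1&\text{orders of the inertia groups}\\ \hline
5&S_3&(2,3,10)\\
5&C_6\rtimes C_2&(2,2,2,3)\\
5&H&(2,2,2,4)\\
11&\GL_2(3)&(2,3,8)
\end{array}
\]
The case $N=9$ contradicts \eqref{odd}. If $N=45$ then the doubly transitive group
$\cA$ has order divisible by $11$. But it embeds in
$\operatorname{Aut}(\PSL_2(9))$, which has order $1440$. If $N=25$ then
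\eqref{odd} gives $h=3$, so $8$ divides $|\cG_1|$. This leaves the last two rows.

If $v>1$ then both $\tau$ and $\tau^Q$ have inertia of cycle type
$(1,v,\dots,v)$, so $\ell=5$ and $v=2$. These two points contribute $12$ each to
the Riemann--Hurwitz sum. A nonidentity element of $\cG$ fixes at most $5$ points,
so the other two branch points contribute at least $10$ and $15$. The total
exceeds $2N-2=48$.

If $v=1$ then $\cD$ is generated by an $(N-1)$-cycle. This cycle normalizes the
Sylow subgroup $\F_\ell^2$ of $\cG$, so it is an element of $\GL_2(\ell)$. It
normalizes $\cG_1$ and has order $\ell+1\in\{6,12\}$ in $\PGL_2(\ell)$. The image
of $\cG_1$ in $\PGL_2(\ell)$ is a Klein four-group or $S_4$, so our element
normalizes a Klein four-group. But the normalizer of such a group in
$\PGL_2(\overline{\F}_\ell)$ is $S_4$, which has no element of order $6$ or $12$.
\end{proof}

\begin{remark}
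Lemmas~\ref{cycle} and \ref{two} depend on the classification of finite simple
groups, through \cite{Jo} and \cite{GMS}. Theorems~\ref{dict} and \ref{ell} do
not.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $R:=R_a$. By Lemma~\ref{red}, we must decide when $x^\rho R^{jn/m}$ permutes
$\mu$. If $\varphi_a$ is constant, this happens exactly when
$\gcd(\rho,Q+1)=1$. If $\rho=0$ then $\gcd(r,s)=1$ forces $\gcd(jn,Q+1)=1$, so
(2) is sufficient. In (3), each of $x^k$, $x^w$ and $M\circ\psi\circ M^{-1}$
permutes $\mu$, so (3) is sufficient as well.

Conversely, suppose that $R$ is nonconstant and $x^\rho R^{jn/m}$ permutes $\mu$.
Put $k:=\gcd(\rho,jn/m)$, and write $\rho=ku$ and $jn/m=kv$. Then
$x^\rho R^{jn/m}=g^k$ with $g:=x^uR^v$. Hence $\gcd(k,Q+1)=1$ and $g$ permutes
$\mu$. By Lemma~\ref{weil}, $g$ is exceptional. If $\rho=0$ then $g=R$, and
Lemma~\ref{cycle} gives (2).

Now suppose that $\rho\ne0$. Write $g=\Psi\circ\Xi$, where $\Psi$ and $\Xi$ are
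unitary and $\psi:=M^{-1}\circ\Psi\circ M$ is indecomposable over $\F_Q$, of
degree $N>1$. Put $c:=g(0)\in\{0,\infty\}$. By Lemma~\ref{red}, the fibre
$g^{-1}(c)$ consists of $0$, with multiplicity $|u|$, and one further Galois orbit
$\Omega$ over $\F_{Q^2}$, whose points have multiplicity $v$.

If $\Xi(0)$ lay in the orbit $\Xi(\Omega)$, then it would be the only point of
$\Psi^{-1}(c)$, and $N$ would divide both $u$ and $v$. So
$\Xi(0)\notin\Xi(\Omega)$, whence $\Xi$ is totally ramified at $0$. Being unitary,
it is also totally ramified at $\infty$. Moreover $\Xi(0)\notin\mu$, since
$c\notin\mu$. As $\PGL_2(\F_Q)$ is transitive on $\F_{Q^2}\setminus\F_Q$, we may
alter $\Psi$ and $\Xi$ by a unitary function of degree one so that $\Xi(0)=0$ and
$\Xi(\infty)=\infty$. After absorbing a constant from $\mu$ into $\Psi$, we have
$\Xi=x^w$ with $w\mid u$. Since $g$ permutes $\mu$, we have $\gcd(w,Q+1)=1$.

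The fibre $\Psi^{-1}(c)$ consists of $0$, with multiplicity $|u|/w$, and the orbit
$\Xi(\Omega)$, with multiplicity $v$. Also $N\le D<p$. By Lemma~\ref{two} we have
$|u|=w$. Thus $|\rho|=kw$ is coprime to $Q+1$, and
\[
N=(|u|+mv)/w=1+jn/|\rho|.
\]
Since $p>D\ge2$, both $Q+1$ and $s$ are even. So $r$ and $\rho$ are odd, $jn$ is
even, and $N$ is odd. The second assertion of Lemma~\ref{two} now gives (3).
\end{proof}

\begin{remark}
In case (3), the orbits of $\cG_1$ are unions of cycles of $\sigma$, so the
integer $h$ in \eqref{odd} divides $m/w$. Hence if $n$ is a power of $2$, the only
possibilities in Theorem~\ref{main} are case (1), and case (2) with
$a\in\F_{Q^2}$. This explains why the new binomials are not seen over $\F_{Q^2}$
or $\F_{Q^4}$.
\end{remark}

\section{Permutation binomials and isogenies}

In this section we construct the binomials of Theorem~\ref{ell} and count them.

\begin{proof}[Proof of Theorem~\ref{ell}]
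Let $\iota\colon E\to E':=E/\langle T\rangle$ be the quotient isogeny, which is
defined over $\F_Q$, and let $X'$ be a Weierstrass $x$-coordinate on $E'$. Then
$X'\circ\iota=\psi\circ X$ for some $\psi\in\F_Q(x)$ of degree $N$. The fibre of
$\psi$ through $X(P)$ consists of the points $X(P+iT)$.

We first recall why $\psi$ permutes $\PP(\F_Q)$ (cf.\ \cite{Fr,BT}). If
$X(P_1)$ and $X(P_2)$ lie in $\PP(\F_Q)$, then $\pi^2$ fixes $P_1$ and $P_2$. If
they also have the same image under $\psi$, then one of $P_1\pm P_2$ lies in
$\langle T\rangle$, and so is killed by $\lambda^2-1$. In both cases of the theorem
$\lambda^2-1$ is a unit modulo $N$, so $X(P_1)=X(P_2)$.

In case (2) put $P:=S+T$. Then in both cases $a=-M(\theta)$ with $\theta=X(P)$,
and $(\pi^2+1)P\in\langle T\rangle$. We claim that $2P\notin\langle T\rangle$.
Otherwise, in case (1) we would get $2T=(\pi^2+1)2P=0$. In case (2) we would get
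$2S\in\langle T\rangle$ and $(\lambda^2+1)2S=0$, so that $2S=0$. Both are false.

By the claim, the $N$ points $X(P+iT)$ are distinct. Also
$\pi^2\iota P=-\iota P\ne\iota P$, so $\psi(\theta)=X'(\iota P)$ lies in
$\F_{Q^2}\setminus\F_Q$. For the same reason $X(S)\in\F_{Q^2}\setminus\F_Q$ in
case (2), so the choice $\omega=X(S)$ is legitimate. After composing $\psi$ with a
degree-one function over $\F_Q$, we may assume that $\psi(\theta)=\omega$. The
unitary function $\Psi:=M\circ\psi\circ M^{-1}$ permutes $\mu$. It has simple
zeros at the points $M(X(P+iT))$, and simple poles at their images under
$x\mapsto x^{-Q}$.

In case (1),
\[
X(P+iT)^{Q^2}=X(-P+T-iT)=X(P+(i-1)T).
\]
So $\theta$ has degree $n$ over $\F_{Q^2}$, the element $a$ is admissible, and
the zeros of $\Psi$ are the conjugates of $-a$. In case (2),
\[
X(S+iT)^{Q^2}=X(S-\lambda^2iT).
\]
So again $\theta$ has degree $n$ and $a$ is admissible, and now the zeros of
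$\Psi$ are the conjugates of $-a$ together with $M(\omega)=0$.

In either case $\psi(\theta^Q)=\omega^Q\ne\omega$, so $\theta^Q$ is not conjugate
to $\theta$ over $\F_{Q^2}$, and $\varphi_a$ is nonconstant. Comparing zeros and
poles shows that $1/\Psi$ is a constant multiple of $R_a$ in case (1), and of
$x^{-1}R_a$ in case (2). The constant lies in $\mu$, because all these functions
are unitary. The result follows from Lemma~\ref{red}, with $j=1$ and with $\rho=0$
or $\rho=-1$ respectively.
\end{proof}

\begin{remark}
Suppose that $Q\equiv\pm2\pmod5$, and let $E$ be the quotient of an elliptic curve
by a rational point of order $5$. By the Weil pairing, Frobenius acts on the
kernel of the dual isogeny as $\lambda=Q$, and $Q^2\equiv-1\pmod5$. Since
$5\nmid s$, case (1) applies with $r=5$. It yields permutation binomials
$x^5(x^{(Q^{10}-1)/(Q+1)}+a)$ over $\F_{Q^{10}}$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{count}]
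All implied constants depend only on $n$. Choose $\lambda$ with
$\lambda^2\equiv-1\pmod n$. The twist of the modular curve $Y_1(n)$ by the diamond
operator $\langle\lambda\rangle$ is geometrically irreducible, so by Weil's bound
it has $Q+O(\sqrt Q)$ rational points. These give $\gg Q$ distinct $j$-invariants
in $\F_Q\setminus\{0,1728\}$. For each of them fix a curve $E$ over $\F_Q$, a point
$T$ of order $n$ with $\pi T=\pm\lambda T$, and a Weierstrass coordinate $X$.

We apply Theorem~\ref{ell}(1) to $\gamma\circ X$, for $\gamma\in\PGL_2(\F_Q)$.
There are $Q^3-Q$ choices for $\gamma$, and $\deg(\pi^2+1)\ge(Q-1)^2$ choices for
$P$. This gives $\gg Q^6$ triples $(E,\gamma,P)$, and we claim that each $a$ arises
from $O(1)$ of them. By the preceding proof, $\varphi_a$ equals
$\psi\circ\gamma^{-1}$ up to left composition with a degree-one function, where
$\psi$ is the map attached to $(E,T,X)$. The Galois closure of $\psi$ is $E$, so
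$a$ determines $E$. The points $X(P_0+iT)$ with $2P_0=0$ and $n\nmid i$ are
critical for $\psi$. There are at least four of them, since $E$ has a point of
order two over $\overline{\F}_Q$. As $\gamma$ maps them to critical points of
$\varphi_a$, there are $O(1)$ possibilities for $\gamma$. Finally, $a$ and
$\gamma$ determine $X(P)$. This proves the first assertion.

Now suppose that $x^r(x^s+a)$ permutes $\F_q$. By Theorem~\ref{main} with $j=1$
and $\rho=0$, either $a\in\F_{Q^2}$ or $\varphi_a$ is classical of degree $n$. In
the latter case its group $\cG$ lies in $\AGL_1(n)$, by the proof of
Lemma~\ref{cycle}. If the Galois closure has genus zero then, since $n\ne p$, the
group $\cG$ is cyclic or dihedral. So $\varphi_a$ is equivalent over
$\overline{\F}_Q$ to $x^n$ or to a Dickson polynomial. The pencil spanned by $A$
and $B$ therefore lies in one of two orbits of $\PGL_2(\overline{\F}_Q)$ on the
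Grassmannian of pencils of degree $n$. These orbits have dimension at most three
and bounded degree, so they contain $O(Q^3)$ rational points. Each pencil comes
from at most $nQ^2$ values of $\theta$. Hence only $O(Q^5)$ of the values $a$ fail
to give genus one.
\end{proof}

\end{document}
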